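\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\W{\mathcal{W}}
\def\N{\mathcal{N}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}

\begin{document}

\title{From annealed to quenched exponential laws for random subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the hitting times of a random subshift obey a quenched exponential law. If the marginal measure has positive entropy, this law holds, at almost every target and in probability with respect to the noise, if and only if the annealed law holds and the sample measures have no atoms. No mixing is assumed of the noise or of the sample measures, and the fiber entropy may be zero. The proof rests on a rigidity theorem for self-joinings: in any stationary coupling, two copies of the process visit a small cylinder independently, unless one is a shift of the other. We also pass from annealed to quenched laws for balls, for random expanding maps.
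\end{abstract}

\maketitle

\section{Introduction}

A random dynamical system has two sources of randomness, the noise and the initial condition, so each of its limit theorems has two forms. The \emph{annealed} form averages over both. The \emph{quenched} form freezes the noise and describes what happens in one realization of the environment. The second is stronger, and is usually proved from estimates along each realization.

We are concerned with the time an orbit needs to enter a small set $A$. For a chaotic system with invariant measure $\mu$, this time, multiplied by $\mu(A)$, is expected to be nearly exponential, and the successive visits to form nearly a Poisson process. For deterministic systems see \cite{Pi,HSV,AS} and the survey \cite{Ha}. Annealed laws for random systems were obtained in \cite{AFV,Ro}.

The first quenched law is due to Rousseau, Saussol and Varandas \cite{RSV}. They considered random subshifts under three hypotheses: (I) polynomial decay of correlations for the marginal measure, (II) a uniform exponential bound on the sample measures of cylinders, and (III) polynomial decay of correlations for the sample measures. Later work treats periodic targets \cite{RT}, balls in manifolds \cite{HRY} and compound Poisson limits \cite{AHV}. Crimmins and Saussol \cite{CS} dispensed with (I) by using a random time scale, and Auer \cite{Au} derives quenched limit theorems from mixing of all orders. As far as we know, the published quenched laws all rest on quantitative mixing along the fibers, and they give sufficient conditions only.

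Two conditions are natural candidates for being necessary. The annealed law must hold, by integration, and the noise should not single out individual orbits. We prove that, when the marginal has positive entropy, these two conditions are necessary and sufficient, for every noise and every invariant measure. Put differently, take a process of positive entropy that obeys the exponential law. A jointly ergodic observation of it either determines the trajectory up to finitely many possibilities, or is asymptotically useless for predicting when a typical long word will occur. This remains true when the observation carries all the entropy of the process.

The main tool comes from another subject. Downarowicz and Lacroix \cite{DL} proved that in positive entropy the occurrences of a typical long word cannot repel each other. Their Lemma~2, which they relate to work of Rudolph, says that the present remains about as unpredictable when one reveals, besides the past, a periodic part of the future of density close to one. We apply a summable version of this lemma to self-joinings, and combine it with a covering argument modelled on that of Ornstein and Weiss \cite{OW}. Passing to a quenched statement through two copies in the same environment is a classical device; see for instance \cite{BS}.

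The results are stated in Section~\ref{sec:statement}. Section~\ref{sec:general} contains estimates valid for all processes of finite entropy. They are applied to subshifts in Section~\ref{sec:shift} and to expanding maps in Section~\ref{sec:maps}. Section~\ref{sec:examples} gives examples.

\section{Statement of the main results}\label{sec:statement}

Let $(\Omega,\theta,\PP)$ be an invertible ergodic system on a standard probability space. Let $\sigma$ be the shift on $X=\NN^\NN$ and put $S(\omega,x)=(\theta\omega,\sigma x)$. Let $\nu$ be any $S$-invariant probability with marginal $\PP$ on $\Omega$. Its \emph{sample measures} are given by $d\nu=d\mu_\omega\,d\PP(\omega)$, and its \emph{marginal} is $\mu=\int\mu_\omega\,d\PP$. Our standing assumption concerns only the marginal:
\begin{itemize}
\item[(H)] the partition into $1$-cylinders has finite $\mu$-entropy, and the entropy $h(\mu)$ of $(X,\sigma,\mu)$ is positive.
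\end{itemize}
In the setting of \cite{RSV} the first part follows from $\int\log x_0\,d\mu<\infty$ and the second from (II).

Write $C^n(y)$ for the $n$-cylinder containing $y$, and set
\[
u_n(y)=\mu(C^n(y)),\qquad R_n(x,y)=\inf\{i\ge1:\sigma^ix\in C^n(y)\}.
\]
The \emph{annealed exponential law} is the statement
\begin{itemize}
\item[(A)] for $\mu$-a.e.\ $y$ and all $t>0$, \ $\mu\big(R_n(\cdot,y)>t/u_n(y)\big)\to e^{-t}$ as $n\to\infty$.
\end{itemize}

We describe the successive visits by Laplace functionals. A \emph{step function} is a map $\varphi:(0,\infty)\to[0,\infty]$ that is constant on each of finitely many bounded intervals $(t_{l-1},t_l]$ and zero elsewhere. Put
\[
N_n^y(x,\varphi)=\sum_{i\ge1:\ \sigma^ix\in C^n(y)}\varphi\big(i\,u_n(y)\big),
\qquad
\Pi(\varphi)=\exp\Big(-\int_0^\infty(1-e^{-\varphi(t)})\,dt\Big).
\]
Thus $\Pi$ is the Laplace functional of the Poisson process of intensity one.

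\begin{theorem}\label{thm:main}
Under \textup{(H)} the following are equivalent.
\begin{itemize}
\item[(i)] The annealed law \textup{(A)} holds, and $\mu_\omega$ has no atom for $\PP$-a.e.\ $\omega$.
\item[(ii)] \textup{(Quenched exponential law)} For $\mu$-a.e.\ $y$ and all $t>0$,
\begin{equation}\label{eq:quenched}
\mu_\omega\big(R_n(\cdot,y)>t/u_n(y)\big)\longrightarrow e^{-t}
\end{equation}
in $\PP$-probability.
\item[(iii)] \textup{(Quenched Poisson law)} For $\mu$-a.e.\ $y$ and all step functions $\varphi$,
\[
\int e^{-N_n^y(x,\varphi)}\,d\mu_\omega(x)\longrightarrow\Pi(\varphi)\quad\text{in $\PP$-probability.}
\]
\end{itemize}
\end{theorem}

Abadi and Saussol \cite{AS} proved (A) for nontrivial processes on a finite alphabet that are $\alpha$-mixing at a polynomial rate. Such processes have trivial tail, hence positive entropy. So for convergence in probability, hypothesis (III) can be deleted and (II) reduced to the absence of atoms.

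\begin{corollary}\label{cor:mixing}
Suppose that the alphabet is finite, that $\mu$ is $\alpha$-mixing at some polynomial rate, and that almost every $\mu_\omega$ has no atom. Then the quenched Poisson law holds.
\end{corollary}

When there are atoms, the quenched probabilities have a random limit, which depends only on the number of atoms.

\begin{theorem}\label{thm:atoms}
Assume \textup{(H)} and \textup{(A)}. Suppose that $\nu$ is ergodic and that the sample measures have atoms. Then there is an integer $k$ such that almost every $\mu_\omega$ is uniform on $k$ points. For $\mu$-a.e.\ $y$ and all $t>0$, the left side of \eqref{eq:quenched} converges in distribution to $B/k$, where $B$ is binomial with parameters $k$ and $e^{-t}$.
\end{theorem}

It is conjectured in \cite{RSV} that, under (I)--(III), the target may be drawn from $\mu_\omega$ instead of $\mu$. For convergence in probability this needs no further hypothesis.

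\begin{corollary}\label{cor:nu}
Under \textup{(H)} and the equivalent conditions of Theorem~\ref{thm:main}, the convergence \eqref{eq:quenched} also holds in probability when $(\omega,y)$ has law $\nu$.
\end{corollary}

All these statements come from a theorem on couplings. We identify an invariant measure with its extension to two-sided sequences. A \emph{$d$-fold self-joining} of $\mu$ is a shift-invariant probability on $(\NN^\ZZ)^d$ whose $d$ marginals equal $\mu$. Given $\mathbf x=(x^1,\dots,x^d)$, let $\mathcal O(\mathbf x)$ be the partition of $\{1,\dots,d\}$ in which $a$ and $b$ are in the same class when $x^b=\sigma^jx^a$ for some $j\in\ZZ$.

\begin{theorem}\label{thm:joining}
Let $\mu$ satisfy \textup{(H)} and \textup{(A)}, and let $\lambda$ be any $d$-fold self-joining of $\mu$. For $\mu$-a.e.\ $y$ and all step functions $\varphi_1,\dots,\varphi_d$,
\[
\int\exp\Big(-\sum_{a=1}^dN_n^y(x^a,\varphi_a)\Big)\,d\lambda(\mathbf x)
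\longrightarrow
\int\prod_{O\in\mathcal O(\mathbf x)}\Pi\Big(\sum_{a\in O}\varphi_a\Big)\,d\lambda(\mathbf x).
\]
In particular, the $d$ processes of visits converge to independent Poisson processes if and only if, almost surely, no copy is a shift of another.
\end{theorem}

The independence holds even when each copy is a measurable function of each of the others.

We turn to balls. Let $X$ now be a compact Riemannian manifold, and let $(f_\omega)$ be a measurable family of maps of $X$. We call the family \emph{expanding} if there are $\eps_0>0$ and $1<\beta_1\le\beta_2$ such that
\[
\beta_1d(x,x')\le d(f_\omega x,f_\omega x')\le\beta_2d(x,x')\qquad\text{whenever }d(x,x')\le\eps_0.
\]
Put $S(\omega,x)=(\theta\omega,f_\omega x)$ and $f^i_\omega=f_{\theta^{i-1}\omega}\circ\dots\circ f_\omega$. Define $\nu$, $\mu_\omega$ and $\mu$ as before. We keep the annulus condition (IV$'$) of \cite{RSV}: there are $a,b>0$ with
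\begin{equation}\label{eq:annulus}
\mu(B(y,r+\rho))\le\mu(B(y,r))+r^{-b}\rho^a
\end{equation}
for all $y$ and all small $r\ge\rho>0$.

\begin{theorem}\label{thm:balls}
Let $(f_\omega)$ be expanding, let $\nu$ be ergodic with positive fiber entropy, and assume \eqref{eq:annulus}. Write $u_r=\mu(B(y,r))$. Suppose that for $\mu$-a.e.\ $y$ and all $t>0$,
\[
\nu\big(f^i_\omega x\notin B(y,r)\text{ for }1\le i\le t/u_r\big)\to e^{-t}\quad\text{as }r\to0.
\]
Then for $\mu$-a.e.\ $y$ and all step functions $\varphi$,
\[
\int\exp\Big(-\sum_{i\ge1:\ f^i_\omega x\in B(y,r)}\varphi(iu_r)\Big)\,d\mu_\omega(x)\longrightarrow\Pi(\varphi)
\quad\text{in $\PP$-probability.}
\]
\end{theorem}

\begin{remark}
The convergence in Theorems~\ref{thm:main} and~\ref{thm:balls} is almost sure in $y$ and in probability in $\omega$, as in the theorem of \cite{RSV} on balls. So they do not contain the results that give almost sure convergence in $\omega$ under stronger hypotheses. Theorem~\ref{thm:main} cannot be improved in this respect, by Example~\ref{ex:erasure}. We do not treat marginals of zero entropy.
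\end{remark}

\section{Estimates for general processes and sets}\label{sec:general}

In this section $T$ is an invertible transformation preserving a probability $P$, with expectation $E$, and $\N$ is a $T$-invariant $\sigma$-algebra. The process $W_i=W_0\circ T^i$ takes countably many values, and $H(W_0)<\infty$. For $J\subset\ZZ$ write $W_J=(W_j)_{j\in J}$ and $\W_J=\N\vee\sigma(W_J)$. Intervals of indices are intervals of integers, and $L_n=e^{2\sqrt n}$.

Fix $m\ge1$. To an event $A\in\W_{[0,n)}$, with $n>m$, we associate
\[
p=P(A\mid\W_{[m,n)}),\qquad \hat p=P(A\mid\W_{[m,\infty)}).
\]
The plan is to replace $1_A$ by $p$ at every time. The first lemma shows that distant visits barely notice one such replacement. It uses no mixing.

\begin{lemma}\label{lem:far}
Let $m\ge1$ and $0<\gamma<1$. There are random variables $D_n\in[0,1]$, tending to $0$ almost surely, such that for all large $n$ and all $A\in\W_{[0,n)}$,
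\begin{align}
E|p-\hat p|&\le2E(1_AD_n),\label{eq:phat}\\
\Big|E\Big((1_A-p)\,\Psi\prod_{-e^{n^2}\le j<-L_n}\psi_j\Big)\Big|&\le E\big(1_A(4\gamma+D_n)\big).\label{eq:far}
\end{align}
Here $\psi_j$ is any $\W_{[j,j+n)}$-measurable function and $\Psi$ is any $\W_{[m,e^{n^2}]}$-measurable function, all with values in $[0,1]$.
\end{lemma}

\begin{proof}
Let $V_t=W_{[tm,(t+1)m)}$. For a $\sigma$-algebra $\G$, let $q(\G)$ be the value of $P(V_0=v\mid\G)$ at $v=V_0$. It is almost surely positive. Put $q_n=q(\W_{[m,n)})$.

Write $1_A=\sum_v1_{\{V_0=v\}}\chi_v$ with $\W_{[m,n)}$-measurable indicators $\chi_v$. If $\G\supset\W_{[m,n)}$, then
\begin{equation}\label{eq:pos}
\begin{split}
E\big(P(A\mid\G)-p\big)^+&\le E\sum_v\chi_v\big(P(V_0=v\mid\G)-P(V_0=v\mid\W_{[m,n)})\big)^+\\
&=E\Big(1_A\big(1-q_n/q(\G)\big)^+\Big).
\end{split}
\end{equation}
The negative part obeys the same bound, because $P(A\mid\G)-p$ has mean zero.

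\emph{Step 1: an entropy bound, after \cite[Lemma 2]{DL}.}
Let $h_\ell=H(V_{[0,\ell)}\mid\N)/\ell$, a nonincreasing sequence. Take integers $\ell\le N\le M$. Cut $\ZZ$ into intervals of length $\ell$ with a uniformly random phase. Let $\Sigma$ be the union of a random selection of these intervals, each selected independently with probability $1-\gamma$. The law of $\Sigma$ is translation invariant. Write $\mathbf E$ for the average over $\Sigma$ conditioned on $0\notin\Sigma$. For fixed $\Sigma$ put
\[
\HH=\N\vee\sigma(V_{[1,N]}),\quad \G_\Sigma=\HH\vee\sigma(V_{\Sigma\cap[-N,0)}),\quad
i(\Sigma)=H(V_0\mid\HH)-H(V_0\mid\G_\Sigma).
\]
Note that $H(V_0\mid\HH)\le h_\ell$.

Compute $Mh_M$ by the chain rule, revealing first the $V_t$ with $t\in\Sigma\cap[0,M)$, and then the others from right to left. Then average over $\Sigma$. The first group contributes at most $(1-\gamma)(M+2\ell)h_\ell$. When an index $t\notin\Sigma$ in $[N,M-N)$ is revealed, both $V_{(t,t+N]}$ and $V_{\Sigma\cap[t-N,t)}$ are already known. By stationarity, each index of $[N,M-N)$ therefore contributes on average at most $\gamma(h_\ell-\mathbf Ei)$ to the second group. Each remaining index contributes at most $h_1$. Hence
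\begin{equation}\label{eq:entropy}
\gamma\,\mathbf Ei\le h_\ell-h_M+4h_1N/M.
\end{equation}

Let $s=q(\HH)/q(\G_\Sigma)$. Then $Es\le1$ and $E(-\log s)=i(\Sigma)$. Since
\[
-\log s\ge1-s+\tfrac12\big((1-s)^+\big)^2,
\]
the variable $\Delta=\mathbf E(1-s)^+$ satisfies $E\Delta^2\le2\,\mathbf Ei$.

\emph{Step 2: choice of scales.}
Let $\ell_1=2$ and $\ell_{k+1}=\lceil\exp\sqrt{\ell_k}\rceil$. Apply Step 1 with $(\ell,N,M)=(\ell_k,\ell_{k+2},\ell_{k+3})$, and add an index $k$ to the resulting objects. The right sides of \eqref{eq:entropy} are summable in $k$, because the differences $h_{\ell_k}-h_{\ell_{k+3}}$ telescope. Thus $\Delta_k\to0$ almost surely.

Given $n$, choose $k$ with $\ell_{k-1}\le n<\ell_k$. For large $n$ we have $2m\ell_k\le L_n$ and $e^{n^2}\le\ell_{k+2}$. Put $q_\infty=q(\W_{[m,\infty)})$ and
\[
D_n=\max\Big\{(1-q_n/q_\infty)^+,\ \mathbf E\big(1-q_n/q(\G_{\Sigma,k})\big)^+\Big\}.
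\]
The second entry is at most $(1-q_n/q(\HH_k))^++\Delta_k$. By martingale convergence, both $q_n$ and $q(\HH_k)$ tend to $q_\infty>0$. So $D_n\to0$ almost surely, and \eqref{eq:pos} gives \eqref{eq:phat}.

\emph{Step 3: deleting factors.}
Let $\Phi=\prod\psi_j$. The variable $W_{[j,j+n)}$ is determined by at most $\ell_k$ consecutive $V_t$, all with $t\in[-\ell_{k+2},-\ell_k]$. Keep the factor $\psi_j$ if all these $t$ belong to $\Sigma$, and let $\Phi_\Sigma$ be the product of the factors kept. These $t$ lie in at most two of the intervals, neither of which contains $0$. So each factor is deleted with conditional probability at most $2\gamma$.

We claim that, pointwise,
\begin{equation}\label{eq:delete}
0\le\mathbf E\Phi_\Sigma-\Phi\le2\gamma.
\end{equation}
By continuity we may assume that all $\psi_j$ lie in $(0,1)$. Let $U=-\log\Phi$, and let $U_\Sigma$ be the sum of $-\log\psi_j$ over the deleted factors. By convexity, $\Phi_\Sigma=e^{U_\Sigma-U}\le\Phi+U_\Sigma/U$. Since $\mathbf EU_\Sigma\le2\gamma U$, the claim follows.

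The function $\Psi\Phi_\Sigma$ is $\G_{\Sigma,k}$-measurable with values in $[0,1]$. So \eqref{eq:pos} gives
\[
\mathbf E\,\big|E\big((1_A-p)\Psi\Phi_\Sigma\big)\big|\le E(1_AD_n).
\]
Together with \eqref{eq:delete} and $E|1_A-p|\le2P(A)$, this proves \eqref{eq:far}.
\end{proof}

Now take $d$ events $A^1,\dots,A^d\in\W_{[0,n)}$, with associated variables $p^a$ and $\hat p^a$. Set
\[
I_{i,a}=1_{A^a}\circ T^i,\qquad p_{i,a}=p^a\circ T^i,\qquad \hat p_{i,a}=\hat p^a\circ T^i.
\]
Interactions at short range are measured by
\[
Y^a=\min\Big\{1,\ \hat p_{0,a}+\sum_{\substack{0\le j\le L_n,\ 1\le b\le d\\(j,b)\ne(0,a)}}(I_{j,b}+\hat p_{j,b})\Big\}.
\]

\begin{lemma}\label{lem:replace}
Let $n$ be large, let $K\le e^{n^2}-n$, and let $\kappa$ range over $\{1,\dots,K\}\times\{1,\dots,d\}$. For all numbers $c_\kappa\in[0,1]$ and every $\N$-measurable $\chi$ with values in $[0,1]$,
\[
\Big|E\,\chi\Big(\prod_\kappa(1-c_\kappa I_\kappa)-e^{-\sum_\kappa c_\kappa p_\kappa}\Big)\Big|
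\le K\sum_{a=1}^dE\big(1_{A^a}(4\gamma+3D_n+3Y^a)\big).
\]
\end{lemma}

\begin{proof}
The exponential differs from $\prod(1-c_\kappa p_\kappa)$ by at most $\sum p_\kappa^2$, and
\[
E(p^a)^2\le E(\hat p^a)^2=E(1_{A^a}\hat p^a)\le E(1_{A^a}Y^a).
\]
Order the pairs $\kappa=(i,a)$ lexicographically. Then
\[
\prod_\kappa(1-c_\kappa I_\kappa)-\prod_\kappa(1-c_\kappa p_\kappa)=\sum_\kappa c_\kappa(p_\kappa-I_\kappa)F_\kappa G_\kappa,
\]
where $F_\kappa=\prod_{\kappa'<\kappa}(1-c_{\kappa'}I_{\kappa'})$ and $G_\kappa=\prod_{\kappa'>\kappa}(1-c_{\kappa'}p_{\kappa'})$.

Let $F'_\kappa$ be the product of those factors of $F_\kappa$ whose time is less than $i-L_n$. The function $\chi G_\kappa$ is $\W_{[i+m,K+n)}$-measurable. After a shift by $i$, inequality \eqref{eq:far} gives
\[
\big|E\big(\chi(p_\kappa-I_\kappa)F'_\kappa G_\kappa\big)\big|\le E\big(1_{A^a}(4\gamma+D_n)\big).
\]

It remains to bound the effect of replacing $F_\kappa$ by $F_\kappa'$. Call $\kappa'$ a \emph{visit} if $I_{\kappa'}=1$. If $F_\kappa\ne F'_\kappa$, then there is a visit before $\kappa$, and the last one, $\kappa'$, is within time $L_n$ of $\kappa$. Group these indices $\kappa$ according to $\kappa'$.

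A group contains at most one visit, and $\sum_\kappa c_\kappa p_\kappa G_\kappa\le1$ by telescoping. So the group of $\kappa'=(j,b)$ contributes at most
\[
\min\Big\{2,\sum_{\kappa\text{ in the group}}(p_\kappa+I_\kappa)\Big\}
\le2Y^b\circ T^j+\sum_{\kappa\text{ in the group}}|p_\kappa-\hat p_\kappa|.
\]
The groups are disjoint. By \eqref{eq:phat}, their total contribution has expectation at most $K\sum_aE(1_{A^a}(2Y^a+2D_n))$. Adding the three errors proves the lemma.
\end{proof}

The annealed law enters at the next step. It gives near equality in Jensen's inequality, and this forces the sums of the $p_\kappa$ to be nearly deterministic.

\begin{proposition}\label{prop:criterion}
Let $r\to0$, continuously or along a sequence. Let $A^1_r,\dots,A^d_r\in\W_{[0,n)}$, where $n=n(r)\to\infty$. Assume that $P(A^a_r)\sim u_r\to0$, that $\log(1/u_r)=O(n)$, and that the following hold.
\begin{itemize}
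\item[(a)] $E(D_n\mid A^a_r)\to0$ for all $a$, all $m$ and all rational $\gamma\in(0,1)$.
\item[(b)] The numbers $\eta_m=\limsup_r\sum_aE(Y^a\mid A^a_r)$ satisfy $\liminf_{m\to\infty}\eta_m=0$.
\item[(c)] $P(I_{i,a}=0\text{ for }1\le i\le t/u_r)\to e^{-t}$ for all $a$ and all $t>0$.
\end{itemize}
Then, for all step functions $\varphi_1,\dots,\varphi_d$,
\[
E\Big(\exp\Big(-\sum_a\sum_{i\ge1:\ I_{i,a}=1}\varphi_a(iu_r)\Big)\,\Big|\,\N\Big)\longrightarrow\prod_a\Pi(\varphi_a)\quad\text{in }L^1(P).
\]
\end{proposition}

\begin{proof}
Take $K=\lfloor t/u_r\rfloor$. By (a), and since $\gamma$ is arbitrary, the left side in Lemma~\ref{lem:replace} is at most $3t\eta_m+o(1)$, uniformly in $\chi$ and in the $c_\kappa$.

Put $\Lambda^a(t)=\sum_{1\le i\le t/u_r}p_{i,a}$, so that $E\Lambda^a(t)\to t$. Choose $c_{i,b}=1$ for $b=a$ and $c_{i,b}=0$ otherwise. By (c),
\[
\limsup_rEe^{-\Lambda^a(t)}\le e^{-t}+3t\eta_m.
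\]
With $\vartheta(s)=e^{-s}-1+s\ge0$, this reads
\[
\limsup_rE\,\vartheta(\Lambda^a(t)-t)\le3te^t\eta_m.
\]
For each $\delta>0$ there is $C_\delta$ with $|s|\le\delta+C_\delta\vartheta(s)$ for all real $s$. Hence
\begin{equation}\label{eq:clock}
\limsup_rE|\Lambda^a(t)-t|\le\delta+3C_\delta te^t\eta_m.
\end{equation}

Now choose $c_{i,a}=1-e^{-\varphi_a(iu_r)}$, and $t$ beyond the supports of the $\varphi_a$. Then $\prod(1-c_\kappa I_\kappa)$ is the exponential in the statement. The sum $\sum c_\kappa p_\kappa$ is a fixed linear combination of finitely many $\Lambda^a(t_l)$. The same combination of the $t_l$ equals $\sum_a\int(1-e^{-\varphi_a})$.

For an integrable $Z$ we have $\|E(Z\mid\N)\|_1\le2\sup_\chi|E(\chi Z)|$. The proposition therefore follows from the first paragraph and \eqref{eq:clock}. One lets $r\to0$, then $m\to\infty$ along a sequence with $\eta_m\to0$, and finally $\delta\to0$.
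\end{proof}

Conditions (a) and (b) will be checked by a standard density argument.

\begin{lemma}\label{lem:density}
Let $\xi$ be a random point of law $\mu$ in $\NN^\NN$ or in a compact Riemannian manifold. Let $Z_n$ be random variables with values in $[0,1]$. For $\mu$-a.e.\ $y$, as $n\to\infty$ and $U$ shrinks to $y$ through cylinders or through balls centered at $y$,
\[
\limsup E(Z_n\mid\xi\in U)\le E\big(\limsup_nZ_n\mid\xi=y\big).
\]
\end{lemma}

\begin{proof}
Let $Z_k^*=\sup_{n\ge k}Z_n$. For a.e.\ $y$ and all $k$, $E(Z^*_k\mid\xi\in U)\to E(Z_k^*\mid\xi=y)$. This is martingale convergence for cylinders and the Besicovitch differentiation theorem for balls \cite[\S2.8--2.9]{Fe}. Now let $k\to\infty$.
\end{proof}

\section{Proofs for the random subshifts}\label{sec:shift}

We first note that (A) makes $\mu$ ergodic. Let $Q$ be an invariant set of positive measure. For a.e.\ $y\in Q$ we have $\mu(C^n(y)\setminus Q)=o(u_n(y))$. So the points outside $Q$ that visit $C^n(y)$ by time $t/u_n(y)$ have measure $o(1)$. By (A), $\mu(X\setminus Q)\le e^{-t}$ for every $t$.

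In the next two lemmas $P$ is an \emph{ergodic} $d$-fold self-joining of a measure $\mu$ satisfying (H). We use Section~\ref{sec:general} with $T$ the shift, $\N$ trivial and $W_i=(x_i^1,\dots,x_i^d)$. Let $g_m^a$ be the value of $P(x^a_{[0,m)}=v\mid\W_{[m,\infty)})$ at $v=x^a_{[0,m)}$. Mutual information is denoted by $\mathrm I$.

\begin{lemma}\label{lem:g}
We have $-\frac1m\log g^a_m\to h(\mu)$ in $L^1$. In particular $Eg_m^a\to0$, and $H(x^a_{[0,m)}\mid\W_{[m,\infty)})>0$ for large $m$.
\end{lemma}

\begin{proof}
Let $\zeta=\log\big(g_m^a/\mu(C^m(x^a))\big)$, and let $h(W)$ be the entropy of the joint process. Then
\[
E\zeta=\mathrm I(x^a_{[0,m)};W_{[m,\infty)})\le\mathrm I(W_{[0,m)};W_{[m,\infty)})=H(W_{[0,m)})-m\,h(W)=o(m).
\]
Also $E\zeta^-\le Ee^{-\zeta}\le1$. Thus $E|\zeta|=o(m)$, and the Shannon--McMillan theorem finishes the proof.
\end{proof}

The next lemma says that a copy which is not a shift of another cannot reproduce its long words nearby.

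\begin{lemma}\label{lem:separation}
Suppose that, almost surely, no copy is a shift of another. Fix $a$ and $b$, possibly equal. Almost surely, only finitely many $n$ admit an integer $j$ with
\[
0\le j\le e^{3\sqrt n},\qquad (j,b)\ne(0,a),\qquad x^b_{[j,j+n)}=x^a_{[0,n)}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:g}, choose $s$ with $c=H(x^a_{[0,s)}\mid\W_{[s,\infty)})>0$.

Suppose that one fixed $j$ serves for infinitely many $n$. Then $x^b_{i+j}=x^a_i$ for all $i\ge0$. By stationarity this event agrees, up to a null set, with the event that the equality holds for all $i\in\ZZ$. The latter is null, by hypothesis if $a\ne b$, and because $\mu$ is ergodic with positive entropy if $a=b$.

This disposes of the values $j<s$. It is therefore enough to show that the following event is null: for every $\eps>0$, infinitely many $n$ admit $j\in[s,e^{\eps n}]$ with $x^b_{[j,j+n)}=x^a_{[0,n)}$. This event is contained in its preimage under $T$, so its probability is $0$ or $1$. Suppose that it is $1$.

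Fix $\eps>0$ and $n_0\ge2$. Call a site $i$ \emph{good} if
\[
x^a_{[i,i+n)}=x^b_{[i+j,i+j+n)}\quad\text{for some }n\in[n_0,n_1]\text{ and }j\in[s,e^{\eps n}].
\]
Choose $n_1$ so that a site is good with probability at least $1-\eps$.

Let $M=Ks$, and scan $[0,M)$ from left to right. At a good site $i\le M-n_1$, take the first admissible pair $(n,j)$, select the interval $[i,i+n)$ with the \emph{lag} $j$, and move to $i+n$. At any other site move one step. Let $Z$ be the list of the selected intervals and their lags.

There are at most $M/n_0$ intervals. Once they are given, there are at most $e^{\eps M}$ choices of lags. With $\mathsf h$ the binary entropy function, this gives
\[
H(Z)\le M\big(2\mathsf h(1/n_0)+\eps\big).
\]

Cut $[0,M)$ into $K$ blocks of length $s$, numbered $t=0,\dots,K-1$. Call a block \emph{covered} if it lies inside one selected interval. A block that is not covered contains a site that is not good, one of the last $n_1$ sites, or an endpoint of a selected interval. So the expected proportion of such blocks is at most
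\[
\delta=s\,(\eps+n_1/M+2/n_0).
\]

Let $V_t$ and $U_t$ be the restrictions of $W$ and $x^a$ to $[ts,(t+1)s)$, and let $V_{>t}=W_{[(t+1)s,\infty)}$. Then
\[
c=H(U_t\mid V_{>t})\le\mathrm I(V_t;Z\mid V_{>t})+H(U_t\mid V_{>t},Z).
\]
By the chain rule, the first terms on the right sum to at most $H(Z)$.

All lags are at least $s$. So if block $t$ is covered, then $Z$ and $V_{>t}$ determine $U_t$. Let $\iota(v)$ be minus the logarithm of the $\mu$-measure of the word $v$. Whether a block is covered is determined by $Z$, so Gibbs' inequality gives
\[
H(U_t\mid V_{>t},Z)\le E\big(\iota(U_t)\,1_{\{t\text{ is not covered}\}}\big).
\]
Since $\iota(U_0)$ is integrable, there is $C$, independent of $\eps$, $n_0$ and $K$, with $E(\iota(U_0)1_{\{\iota(U_0)>C\}})\le c/2$. Averaging over $t$, we obtain
\[
c\le s\big(2\mathsf h(1/n_0)+\eps\big)+C\delta+c/2.
\]
Let $K\to\infty$, and then $\eps\to0$ and $n_0\to\infty$. We get $c\le c/2$, a contradiction.
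\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joining}]
Suppose first that $\lambda$ is ergodic and that no copy is a shift of another. We check the hypotheses of Proposition~\ref{prop:criterion} for $\mu$-a.e.\ $y$, with $P=\lambda$, $r=1/n$ and
\[
A^a=\{x^a_{[0,n)}=y_{[0,n)}\}.
\]
The conditions on $u_n(y)$ follow from the Shannon--McMillan--Breiman theorem. Condition (c) is (A). Condition (a) follows from Lemma~\ref{lem:density} with $\xi=x^a_{[0,\infty)}$.

For (b), fix $m$. Let $E_n^a$ be the event that $x^b_{[j+m,j+n)}=x^a_{[m,n)}$ for some $(j,b)\ne(0,a)$ with $0\le j\le L_n$. This event does not involve $y$. By Lemma~\ref{lem:separation}, shifted by $m$, it almost surely occurs for only finitely many $n$.

Both $I_{j,b}$ and $\hat p_{j,b}$ vanish unless $x^b_{[j+m,j+n)}=y_{[m,n)}$. On $A^a$ we also have $\hat p_{0,a}=g_m^a$. Hence
\[
Y^a\le\min\{1,\ g_m^a+1_{E^a_n}\}\quad\text{on }A^a.
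\]
Lemma~\ref{lem:density} now gives $\eta_m\le\sum_aE(g_m^a\mid x^a_{[0,\infty)}=y)$. The $\mu$-integral of the right side tends to zero by Lemma~\ref{lem:g}. By Fatou's lemma, (b) holds for a.e.\ $y$. The proposition gives the theorem in this case.

Next let $\lambda$ be any ergodic self-joining. Each relation $x^b=\sigma^jx^a$ has probability $0$ or $1$. If it has probability $1$, then $N_n^y(x^b,\varphi)=N_n^y(x^a,\varphi)$ unless $x^a$ visits $C^n(y)$ at one of boundedly many times. These are the times within $|j|+1$ of the points $t_l/u_n(y)$, where the $t_l$ are the endpoints of the steps of $\varphi$. The exception has probability $O(u_n(y))$. So the first case, applied to one copy from each class, gives the result.

Finally, decompose a general $\lambda$ into ergodic components. Almost all of them are self-joinings of $\mu$, because $\mu$ is ergodic. By Fubini's theorem, for a.e.\ $y$ the conclusion holds for almost every component and all step functions with rational endpoints and values. Dominated convergence gives it for $\lambda$.

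To reach all step functions, note that replacing one $\varphi_a$ by $\varphi_a'$ changes each side by at most $\int|e^{-\varphi_a}-e^{-\varphi'_a}|+o(1)$.
\end{proof}

Let $\bar\nu$ be the extension of $\nu$ to $\Omega\times\NN^\ZZ$, with sample measures $\bar\mu_\omega$. These project onto $\mu_\omega$ and satisfy $\sigma_*\bar\mu_\omega=\bar\mu_{\theta\omega}$. Hence
\[
\lambda_d=\int\bar\mu_\omega^{\otimes d}\,d\PP(\omega)
\]
is a self-joining of $\mu$. Put $F_n(\omega)=\int e^{-N_n^y(x,\varphi)}\,d\mu_\omega(x)$. Theorem~\ref{thm:joining} gives, for a.e.\ $y$, all $\varphi$ and all $d$,
\begin{equation}\label{eq:moments}
\int F_n^d\,d\PP\longrightarrow\int\prod_{O\in\mathcal O(\mathbf x)}\Pi(|O|\varphi)\,d\lambda_d(\mathbf x).
\end{equation}
Let $\varphi^t$ equal $\infty$ on $(0,t]$ and $0$ elsewhere. For this step function $F_n$ is the left side of \eqref{eq:quenched}, and every factor in \eqref{eq:moments} equals $e^{-t}$.

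\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Then $\bar\mu_\omega$ has no atom, so it gives measure zero to every orbit. By \eqref{eq:moments}, the first two moments of $F_n$ tend to $\Pi(\varphi)$ and $\Pi(\varphi)^2$. This proves (iii). Taking $\varphi=\varphi^t$ shows that (iii) implies (ii).

Assume (ii). Integration gives (A), so \eqref{eq:moments} applies. Let $\beta$ be the $\lambda_2$-probability that the two copies lie on the same orbit. With $d=2$ and $\varphi=\varphi^t$ we get
\[
e^{-2t}=\beta e^{-t}+(1-\beta)e^{-2t},
\]
so $\beta=0$. By stationarity,
\begin{equation}\label{eq:onesided}
\lambda_2\big(x^1_{[0,\infty)}=x^2_{[0,\infty)}\big)=\lambda_2(x^1=x^2).
\end{equation}
The right side is at most $\beta=0$. Hence almost every $\mu_\omega$ has no atom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
By \eqref{eq:onesided}, the measures $\bar\mu_\omega$ have atoms, and distinct atoms have distinct projections to $X$. The function $(\omega,x)\mapsto\bar\mu_\omega(\{x\})$ is invariant, hence $\bar\nu$-a.e.\ constant. So $\bar\mu_\omega$ and $\mu_\omega$ are uniform on $k$ points, for some fixed $k$.

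Consider the set of $(\omega,x)$ such that no $\sigma^jx$ with $j>0$ is an atom of $\bar\mu_\omega$. It is invariant. It has positive measure, because the atoms are finite in number and not periodic. So it has full measure, and distinct atoms lie on distinct orbits.

The limit in \eqref{eq:moments} for $\varphi^t$ is therefore the mean of $e^{-tJ}$, where $J$ is the number of distinct values among $d$ independent uniform draws from $k$ objects. This is the $d$-th moment of $B/k$. The variables are bounded, so convergence of moments proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nu}]
Fix $t,\eps>0$ and $0<\delta<\min\{t,\eps/2\}$. Take $y$ satisfying (iii), and write $A=C^n(y)$, $u=u_n(y)$ and $J=\lfloor\delta/u\rfloor$. Let $G$ be the set of $\omega$ for which the left side of \eqref{eq:quenched} differs from $e^{-t}$ by more than $\eps$. It depends on $y$ only through $A$.

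For $1\le j\le J$, the number $\mu_{\theta^j\omega}(R_n(\cdot,y)>t/u)$ lies between the $\mu_\omega$-probabilities of having no visit in $(0,(t+\delta)/u]$ and of having no visit in $(\delta/u,t/u]$. By (iii), the set $G'=\bigcup_{j=1}^J\theta^{-j}G$ therefore has probability tending to zero.

Let $Z(x)$ count the visits to $A$ at times $1,\dots,J$. It converges in law to a Poisson variable of mean $\delta$, and its mean tends to $\delta$. So it is uniformly integrable, and by invariance
\[
\nu(G\times A)\le\frac1J\int_{G'\times X}Z\,d\nu=o(u).
\]
The $\nu$-probability of a deviation larger than $\eps$ is the $\mu$-integral in $y$ of $\nu(G\times A)/u\le1$. It tends to zero by dominated convergence.
\end{proof}

\section{Random expanding maps}\label{sec:maps}

We prove Theorem~\ref{thm:balls} by applying Section~\ref{sec:general} with $d=1$, conditionally on the noise. Let $(T,P)$ be the natural extension of $(S,\nu)$. Its points are $(\omega,(x_i)_{i\in\ZZ})$ with $x_{i+1}=f_{\theta^i\omega}x_i$. Let $\N$ be generated by $\omega$. Fix a finite partition of $X$ into sets of diameter less than $\eps_0$ with $\mu$-null boundaries, and let $W_i$ be the element containing $x_i$.

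Given $\omega$, the word $W_{[0,n)}$ confines $x_0$ to a set of diameter at most $\rho_n=\eps_0\beta_1^{1-n}$. So $x_i$ is $\W_{[i,\infty)}$-measurable, and the fiber entropy is $h=H(W_0\mid\W_{[1,\infty)})>0$.

Let $g_s$ be the value of $P(W_{[0,s)}=v\mid\W_{[s,\infty)})$ at $v=W_{[0,s)}$. Since $g_s=\prod_{0\le i<s}g_1\circ T^i$, the ergodic theorem gives $-\frac1s\log g_s\to h$ almost surely.

Let $\pi_j^m$ be the conditional law of $x_j$ given $\W_{[j+m,\infty)}$. In particular $\pi^0_j=\delta_{x_j}$. The square of the largest atom of $\pi_j^m$ has expectation at most $Eg_m$, which tends to zero. As $\mu_\omega=E(\pi_0^m\mid\N)$, the sample measures have no atoms.

The next lemma replaces Lemma~\ref{lem:separation}.

\begin{lemma}\label{lem:short}
Let $Q>0$ and $B_n=B(x_0,4e^{-(n-1)/Q})$. Put
\[
Y_n^m=\min\Big\{1,\ \sum_{0\le j\le L_n}\pi_j^m(B_n)+\sum_{1\le j\le L_n}\pi_j^0(B_n)\Big\}.
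\]
Then $E(\limsup_nY_n^m)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $\delta_s=\eps_0\beta_2^{-s}/2$ and $\Gamma_s=\{g_s\le e^{-sh/2}\}$. The map $f_\omega^s$ is injective on every ball of radius $\delta_s$. Given $\W_{[s,\infty)}$, such a ball therefore contains at most one possible value of $x_0$. So, for all $z\in X$,
\[
P\big(\Gamma_s\cap\{x_0\in B(z,\delta_s)\}\mid\W_{[s,\infty)}\big)\le e^{-sh/2}.
\]
For $j\ge s$ the measure $\pi_j^m$ is $\W_{[s,\infty)}$-measurable, and we may integrate this bound against it. Thus, for every $m\ge0$, the variable
\[
Z_s^m=1_{\Gamma_s}\sum_{s\le j\le e^{sh/4}}\pi_j^m\big(B(x_0,\delta_s)\big)
\]
satisfies $EZ_s^m\le e^{-sh/4}$.

Fix $s_0$ so large that $s\le e^{sh/4}$ for all $s\ge s_0$. Let $s(n)$ be the largest $s$ for which $\delta_s$ is at least the radius of $B_n$. It grows linearly in $n$, so $L_n\le e^{s(n)h/4}$ for large $n$. On $\Gamma=\bigcap_{s\ge s_0}\Gamma_s$, bound each term with $s_0\le j<s(n)$ using $s=j$, and the terms with $j\ge s(n)$ using $s=s(n)$. This gives
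\[
\limsup_nY_n^m\le1_{\Gamma^c}+\sum_{s\ge s_0}(Z_s^m+Z_s^0)+\sum_{0\le j<s_0}\pi_j^m(\{x_0\})+\sum_{1\le j<s_0}1_{\{x_j=x_0\}}.
\]
The last sum vanishes almost surely, because $f_\omega^j$ has finitely many fixed points and $\mu_\omega$ has no atoms. The expectation of the preceding sum tends to zero as $m\to\infty$. The expectations of the first two terms tend to zero as $s_0\to\infty$, uniformly in $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Let $D=\dim X$. The upper local dimension of $\mu$ is at most $D$ almost everywhere. So for a.e.\ $y$ we have $u_r\ge r^{D+1}$ for small $r$. Also $u_r\to0$, since $\mu$ has no atoms.

Let $n=\lceil Q\log(1/r)\rceil$, with $Q$ so large that $\rho_n\le r$ and $r^{-b}\rho_n^a\le r^{D+2}$ for small $r$. Define
\[
A_r=\big\{P(x_0\in B(y,r)\mid\W_{[0,n)})>0\big\}\in\W_{[0,n)}.
\]
Up to null sets,
\[
\{x_0\in B(y,r)\}\subset A_r\subset\{x_0\in B(y,r+\rho_n)\}.
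\]
By \eqref{eq:annulus}, $A_r$ differs from $\{x_0\in B(y,r)\}$ by a set of measure $o(u_r)$. So, with probability tending to one, the visits to these two events agree up to time $t/u_r$. It suffices to check the hypotheses of Proposition~\ref{prop:criterion} for $A_r$.

Condition (c) holds by assumption, and (a) follows from Lemma~\ref{lem:density} with $\xi=x_0$. On $A_r$ we have $B(y,2r)\subset B_n$, and hence $Y^1\le Y_n^m$. Condition (b) then follows, for a.e.\ $y$, from Lemmas~\ref{lem:density} and~\ref{lem:short} and Fatou's lemma.
\end{proof}

\section{Examples}\label{sec:examples}

In each example the marginal is a nontrivial mixing Markov measure on a finite alphabet, so (H) and (A) hold. The first has zero fiber entropy and no decay of correlations along the fibers.

\begin{example}
Let $(\omega_i)_{i\in\ZZ}$ be independent and uniform on $\mathbb R/\ZZ$. For $z\in\mathbb R/\ZZ$, let $x_i$ record which half of the circle contains $z+\omega_0+\dots+\omega_{i-1}$. Let $\mu_\omega$ be the law of $x$ when $z$ is uniform. The marginal $\mu$ is the law of fair coin tossing.

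Almost surely the partial sums of $\omega$ are dense, so every tail of $x$ determines $z$. Thus $\mu_\omega$ has no atoms, and (III) fails for every rate. At most $2n$ cylinders of length $n$ have positive $\mu_\omega$-measure, so (II) fails as well. Nevertheless the quenched Poisson law holds, by Theorem~\ref{thm:main}.
\end{example}

\begin{example}
Let $\mu$ be a nontrivial mixing Markov measure on a finite alphabet. Let $\Omega$ be an arbitrary measurable factor of its two-sided extension, and let the $\mu_\omega$ be the conditional measures. If the factor map is not essentially finite-to-one, then the visits to $C^n(y)$ are asymptotically independent of the entire factor, for a.e.\ $y$.

If the factor map is $k$-to-one, Theorem~\ref{thm:atoms} applies. For fair coin tossing and $\omega_i=x_i+x_{i+1}\bmod2$, we have $k=2$. The limit of the quenched probability in \eqref{eq:quenched} then takes the values $0$, $1/2$ and $1$.
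\end{example}

The last example shows that \eqref{eq:quenched} need not hold almost surely in $\omega$. This can fail even when $\mu$ and all the $\mu_\omega$ are product measures and the fiber entropy is positive.

\begin{example}\label{ex:erasure}
Take a stationary renewal process on $\ZZ$ whose gaps exceed $k$ with probability $(k+1)^{-3/2}$, for $k\ge0$. Let $\omega_i=*$ at the renewal times, and let the other $\omega_i$ be independent fair bits. Under $\mu_\omega$, put $x_i=\omega_i$ if $\omega_i\ne*$, and fill the other sites with independent fair bits. Then $\mu$ is fair coin tossing and $\mu_\omega$ has no atoms, so \eqref{eq:quenched} holds in probability. We claim that for every $y$,
\[
\liminf_{n\to\infty}\mu_\omega\big(R_n(\cdot,y)>2^n\big)=0\quad\text{for $\PP$-a.e.\ }\omega.
\]

Let $m_n$ count the intervals of length $n$ in $(2^{n-1},2^n]$ that contain no $*$. Let $\tau$ be the mean gap. By the law of large numbers, the gaps with index between $0.6\cdot2^n/\tau$ and $0.9\cdot2^n/\tau$ eventually lie in $(2^{n-1},2^n]$. By Chebyshev's inequality and the Borel--Cantelli lemma, eventually at least $c\,2^nn^{-3/2}$ of them exceed $2n$, for some $c>0$. Hence, almost surely, $m_n\ge c\,2^nn^{-1/2}$ for large $n$.

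Condition on the renewal times. Let $Z_n$ count those of the $m_n$ intervals on which $\omega$ reads $y_{[0,n)}$. Its mean is $z_n=m_n2^{-n}\le1$. Two occurrences at distance $k$ have probability at most $2^{-n-\min(k,n)}$. So the second moment of $Z_n$ is at most $3z_n+z_n^2\le4z_n$, and $Z_n>0$ with probability at least $z_n/4$.

The $Z_n$ are conditionally independent and $\sum z_n=\infty$. Therefore $Z_n>0$ infinitely often, almost surely. For each such $n$ we have $\mu_\omega(R_n(\cdot,y)>2^n)=0$, which proves the claim.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} M. Abadi and B. Saussol, \emph{Almost sure convergence of the clustering factor in $\alpha$-mixing processes}, Stoch. Dyn. 16 (2016).

\bibitem{AHV} L. Amorim, N. Haydn and S. Vaienti, \emph{Compound Poisson distributions for random dynamical systems using probabilistic approximations}, arXiv:2402.02759.

\bibitem{Au} M. Auer, \emph{Quenched limit theorems via mixing of all orders for random dynamical systems}, arXiv:2605.30964.

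\bibitem{AFV} H. Ayta\c c, J. M. Freitas and S. Vaienti, \emph{Laws of rare events for deterministic and random dynamical systems}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{BS} E. Bolthausen and A.-S. Sznitman, \emph{On the static and dynamic points of view for certain random walks in random environment}, Methods Appl. Anal. 9 (2002).

\bibitem{CS} H. Crimmins and B. Saussol, \emph{Quenched Poisson processes for random subshifts of finite type}, arXiv:2011.13610.

\bibitem{DL} T. Downarowicz and Y. Lacroix, \emph{The law of series}, Ergodic Theory Dynam. Systems 31 (2011). Numbering as in arXiv:math/0601166.

\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Ha} N. Haydn, \emph{Entry and return times distribution}, arXiv:1306.4475.

\bibitem{HRY} N. Haydn, J. Rousseau and F. Yang, \emph{Exponential law for random maps on compact manifolds}, arXiv:1705.05869.

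\bibitem{HSV} M. Hirata, B. Saussol and S. Vaienti, \emph{Statistics of return times: a general framework and new applications}, Comm. Math. Phys. 206 (1999).

\bibitem{OW} D. Ornstein and B. Weiss, \emph{Entropy and data compression schemes}, IEEE Trans. Inform. Theory 39 (1993).

\bibitem{Pi} B. Pitskel, \emph{Poisson limit law for Markov chains}, Ergodic Theory Dynam. Systems 11 (1991).

\bibitem{Ro} J. Rousseau, \emph{Hitting time statistics for observations of dynamical systems}, arXiv:1404.0295.

\bibitem{RSV} J. Rousseau, B. Saussol and P. Varandas, \emph{Exponential law for random subshifts of finite type}, Stochastic Process. Appl. 124 (2014); arXiv:1310.0336.

\bibitem{RT} J. Rousseau and M. Todd, \emph{Hitting times and periodicity in random dynamics}, arXiv:1503.06867.

\end{thebibliography}

\end{document}
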